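# Extending the HL-LHC reach for fully hadronic exotic decays of the vectorlike B quark with an analytic event weight

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bardhan *et al.* [arXiv:2505.07769] used a graph neural network to project an HL-LHC discovery (exclusion) reach of 1.8 (2.4) TeV for pair-produced vectorlike $B$ quarks decaying to $b\Phi$, where the singlet $\Phi$ decays to $gg$ or $b\bar b$. That projection omits QCD multijet production. We include this background and construct an event weight that cancels the poles of its Parke–Taylor matrix element. The weighted rates can be integrated in closed form, and they bound the sensitivity of the likelihood-ratio test from below. For $M_\Phi\approx300$–$500$ GeV and BR$(B\to b\Phi)=100\%$, we obtain a reach of about **2.3 (2.6) TeV** for any mixture of the two $\Phi$ decays and **2.5 (2.8) TeV** for $\Phi\to b\bar b$. Both stay ahead of the earlier projection if the background is tripled. These are leading-order analytic projections with a parametrised detector, not simulation results.

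## I. INTRODUCTION

The LHC limits on vectorlike quarks (VLQs) usually assume decays to Standard Model bosons. They weaken if the VLQ can also decay to a spinless gauge singlet $\Phi$ [1]. A bottom partner is particularly hard to find in this case, since $B\to b\Phi$ followed by $\Phi\to gg/b\bar b$ produces only jets.

To our knowledge, the strongest projection for this channel is that of Ref. [2], where a graph neural network (GNN) gives an exclusion reach of 2.4 TeV. The quoted discovery reach is 1.8 TeV, although the text also notes that $5\sigma$ can be attained above 2 TeV. Among related channels, Fox and Tucker-Smith found discovery potential at 2 TeV for $B\to bZ'$ with a hadronic $Z'$ [3], and Ref. [4] reaches 1.6 TeV for single $B$ production with decays to heavy Higgs bosons. CMS has searched for the similar hadronic $bHbH$ and $bZbZ$ final states [5, 6]. Its dominant background is QCD multijet production, which Ref. [2] treats as negligible.

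Two features make the problem analytically tractable. Quarks this heavy are produced almost at rest, so their decay products are distributed simply. The multijet background, in contrast, is concentrated near known soft and collinear poles. We weight each event by a function whose square vanishes on these poles. The background integral then becomes the average of a polynomial, and parton densities drop out when we normalise it to the dijet rate. Event weighting [7] and the use of approximate multigluon amplitudes for resonance backgrounds [8] are old ideas. Our contribution is the specific weight, its closed-form moments, and the resulting reach.

Section II specifies the signal. Section III lists our inputs and approximations. Section IV derives the sensitivity, Section V gives the reach and its stability, and Section VI concludes.

## II. PHENOMENOLOGICAL MODELS

We study

$$pp\to B\bar B\to(b\Phi)(\bar b\Phi),\qquad \Phi\to gg\ \text{or}\ b\bar b, \tag{1}$$

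which occurs in both the singlet and doublet models of Refs. [1, 2]. We assume only that the production is through QCD, that $B$ and $\Phi$ are narrow, and that $\Phi$ has spin zero. We write $\beta_{b\Phi}=\mathrm{BR}(B\to b\Phi)$.

We take the signal normalisation from Ref. [2]. At 14 TeV and 3 ab$^{-1}$, its Table II gives $N_0=4.90\times10^4$, 754 and 19 events after the first cut for $M_B=1.2$, 2.0 and 2.8 TeV. The quadratic through these points is

$$\ln N_0=6.625-4.910\,\delta+0.385\,\delta^2,\qquad \delta=M_B/\text{TeV}-2. \tag{2}$$

Near 2.5 TeV, $N_0\propto e^{-\lambda M_B}$ with $\lambda\approx4.5$ TeV$^{-1}$. Since $\sqrt{\hat s}\simeq 2M_B+M_Bv^2$, the $B$ velocity $v$ is distributed roughly as $v^2e^{-\lambda M_Bv^2/2}dv$. This gives $\langle v^2\rangle\approx3/(\lambda M_B)\approx1/4$, which motivates working at threshold.

## III. COLLIDER PHENOMENOLOGY

We assume that a fraction $A$ of the signal, independent of the kinematics, is reconstructed as six jets or subjets. For these events, the logarithms of the two $B$ masses and the two $\Phi$ masses have independent Gaussian errors $\sigma_B$ and $\sigma_\Phi$. We discard the rest of the signal and do not reduce the background correspondingly.

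CMS quotes a resolution of about 0.1 on the fractional mass difference of two $B$ candidates, and 10–20 GeV on the boson masses [6]. Guided by this, we take $\sigma_B=0.07$ and $\sigma_\Phi=0.10$. We assume $A=0.5$ and vary it in Section V.

### A. The background and selection criteria

We use three criteria.

- $\mathfrak C_1$: No leptons and $H_T>1$ TeV, as in Ref. [2].
- $\mathfrak C_2$: Six jets or subjets. We keep all $6!/8=90$ assignments of them to two triplets, each made of a $b$ candidate and a two-prong $\Phi$ candidate.
- $\mathfrak C_3$: Either both $b$ candidates are tagged (the *two-tag* analysis, for any $\Phi\to gg/b\bar b$ mixture), or at least four of the six jets are tagged (the *four-tag* analysis, for $\Phi\to b\bar b$).

Let $P_S$ and $P_B$ be the probabilities for signal and background to pass $\mathfrak C_3$. We take both to be independent of the kinematics.

CMS measured the background fractions passing these two tag requirements in data, finding $(2.5\pm0.4)\times10^{-3}$ and $(1.9\pm0.2)\times10^{-3}$. These are the four-jet $bZbZ$ and six-jet $bHbH$ entries of Table 4 in Ref. [5], and they include real heavy flavour and top quarks. They refer to candidate masses of 500–800 GeV and are known to vary with the mass, so we roughly double them. We also lower the $b$-tagging efficiency of that working point from 82% to 70%.

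For the background normalisation, we use $N_{jj}(M)$, the number of dijet events with parton $p_T>M$. The public 14 TeV Pythia samples of Ref. [9] have cross sections of 0.742 pb for $M=1.5$ TeV and 7.5 fb for $M=2.5$ TeV. (At 13 TeV, CMS finds a data-to-Pythia ratio of 0.94 for high-mass dijets [10].) With Eq. (2), these give $N_{jj}(M_B)/N_0=230$ and 316. We use 350 at all masses. The mean slope of $\ln N_{jj}$ is $-4.6$ TeV$^{-1}$, which we represent locally by its equivalent at 2.8 TeV, $N_{jj}\propto M^{-13}$.

**TABLE I.** Baseline inputs.

| Input | Value |
|---|---|
| $A,\ \sigma_B,\ \sigma_\Phi$ | 0.5, 0.07, 0.10 |
| $\alpha_s$ for the additional emissions | 0.10 |
| $N_{jj}(M_B)/N_0$ | 350 |
| Two-tag $P_S,\ P_B$ | 0.49, $5\times10^{-3}$ |
| Four-tag $P_S,\ P_B$ | 0.744, $4\times10^{-3}$ |

We compute the ratio of the six-parton rate to $N_{jj}$ at tree level, with three approximations.

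1. We keep the leading term in $v$.
2. We keep the leading power of $M_\Phi^2/M_B^2$, so that each false $\Phi$ is a collinear splitting. We use the gluon splitting function for both.
3. We take the ratio of the $2\to4$ and $2\to2$ matrix elements from gluon scattering (the effective-subprocess approximation [11]), in the Kunszt–Stirling form [12].

We multiply the background by a factor $K$ to represent the errors of these approximations and any other processes. The baseline is $K=1$.

## IV. THE WEIGHTED-EVENT MODEL

Let $s$ and $b$ be the expected signal and background densities on the space of events. The Asimov significances of the likelihood-ratio test [13, 14] are

$$\mathcal Z_D^2=2\int\Big[(s+b)\ln\Big(1+\frac sb\Big)-s\Big],\qquad \mathcal Z_E^2=2\int\Big[s-b\ln\Big(1+\frac sb\Big)\Big]. \tag{3}$$

For a single bin, these reduce to the functions $\mathcal Z_{D,E}(N_S,N_B)$ used in Ref. [2].

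Write $s=\sum_js_j$, where $j$ labels the correct jet assignment. For any weights $w_j$, define

$$I_1=\sum_j\int s_jw_j,\qquad I_2=\sum_j\int s_jw_j^2,\qquad J=\sum_j\int b\,w_j^2 .$$

Whenever these are finite and positive,

$$\mathcal Z_{D,E}\ \ge\ \mathcal Z_{D,E}(N_S,N_B),\qquad N_S=\frac{I_1^2}{I_2},\qquad N_B=N_S\frac{J}{I_2}. \tag{4}$$

*Proof.* Integrating over $t$ shows that

$$\mathcal Z_D^2=2\int_0^1(1-t)F(t)\,dt,\qquad \mathcal Z_E^2=2\int_0^1tF(t)\,dt,\qquad F(t)=\int\frac{s^2}{b+ts}.$$

The function $s/(b+ts)$ increases with $s$. Using this and then the Cauchy–Schwarz inequality,

$$F(t)\ge\sum_j\int\frac{s_j^2}{b+ts_j}\ge\frac{I_1^2}{J+tI_2}=\frac{N_S^2}{N_B+tN_S}.$$

The last expression is $F(t)$ for a single bin with yields $N_S$ and $N_B$. ∎

The quantities $N_{S,B}$ are analogues of the equivalent counts used for weighted events [15, 16]. The integral representation is a known relation between relative entropy and $\chi^2$ divergence [17]. Equation (4) accounts for the combinatorics, because $J$ sums the background over all 90 assignments.

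### A. Constructing a weight from a collision event

Fix an assignment. Triplet $I=1,2$ has momentum $Q_I$ and mass $M_I$. It contains a $b$ candidate with momentum $k_b$ and two prongs $k,k'$ with invariant mass $m_I$. Following the Catani–Seymour map [18], we define

$$p_I=\frac{k_b}{1-m_I^2/M_I^2},\qquad p_I'=Q_I-p_I,\qquad z_I=\frac{k\cdot k_b}{(k+k')\cdot k_b}.$$

Both $p_I$ and $p_I'$ are lightlike. The incoming parton momenta $p_0,p_0'$ form a third pair, with sum $Q_0=Q_1+Q_2$.

There are twelve ways to choose two momenta $i,j$ from different pairs $I,I'$. For each, we set $u_{ij}=2p_i\cdot p_j/(Q_I\cdot Q_{I'})$. The four mass residuals are $\xi_I=\ln(M_I/M_B)/\sigma_B$ and $\xi_{I+2}=\ln(m_I/M_\Phi)/\sigma_\Phi$. With $\bar z=1-z$, the weight is

$$w=D\,\sqrt{z_1\bar z_1z_2\bar z_2}\;\exp\Big(-\frac14\sum_{a=1}^4\xi_a^2\Big),\qquad D=64\prod\sqrt{u_{ij}}\,, \tag{5}$$

if the assignment passes $\mathfrak C_3$, and zero otherwise.

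At threshold, the three pairs are back to back along unit vectors $\mathbf e_0,\mathbf e_1,\mathbf e_2$. Let $x_1=\mathbf e_0\cdot\mathbf e_1$, $x_2=\mathbf e_0\cdot\mathbf e_2$, $x_3=\mathbf e_1\cdot\mathbf e_2$ and $d_k=1-x_k^2$. The four $u_{ij}$ linking two pairs take each of the values $(1\pm x_k)/2$ twice. Hence $D=d_1d_2d_3$.

### B. Signal moments

Since $\Phi$ is spinless, each $z_I$ is uniform on $[0,1]$. The polarisation and spin-correlation terms of the $B\bar B$ pair are odd in $\mathbf e_1$ or $\mathbf e_2$, while $D$ is even in both. These terms drop out, and we can average over independent isotropic directions.

For functions with coefficients $f_\ell,g_\ell,h_\ell$ in the Legendre polynomials $L_\ell$, the addition theorem gives

$$\langle f(x_1)g(x_2)h(x_3)\rangle=\sum_\ell\frac{f_\ell g_\ell h_\ell}{(2\ell+1)^2}. \tag{6}$$

We need the expansions

$$x^2=\tfrac13+\tfrac23L_2,\quad d=\tfrac23(1-L_2),\quad xd=\tfrac25(L_1-L_3),\quad d^2=\tfrac8{15}-\tfrac{16}{21}L_2+\tfrac8{35}L_4 .$$

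They yield

$$\langle D\rangle=\tfrac{8}{27}\big(1-\tfrac1{25}\big)=\tfrac{64}{225},\qquad \langle D^2\rangle=\big(\tfrac8{15}\big)^3-\tfrac1{25}\big(\tfrac{16}{21}\big)^3+\tfrac1{81}\big(\tfrac8{35}\big)^3=0.13416 .$$

The other averages are $\langle\sqrt{z\bar z}\rangle=\pi/8$, $\langle z\bar z\rangle=1/6$, $\langle e^{-\xi^2/4}\rangle=\sqrt{2/3}$ and $\langle e^{-\xi^2/2}\rangle=1/\sqrt2$. With $S=AP_S\beta_{b\Phi}^2N_0$, we get

$$I_1=\frac{4\pi^2}{2025}\,S=0.01950\,S,\qquad I_2=\frac{\langle D^2\rangle}{144}\,S=9.317\times10^{-4}\,S. \tag{7}$$

### C. Background moment

**Normalisation:** The four-body phase space factorises as

$$d\Pi_4=d\Pi_2(Q_1,Q_2)\,\frac{dM_1^2\,dM_2^2}{256\pi^4}\,\frac{d\Omega_1}{4\pi}\frac{d\Omega_2}{4\pi}.$$

With $\bar M=(M_1+M_2)/2$, the volume of $d\Pi_2$ is at most $\sqrt{1-4\bar M^2/\hat s}/(8\pi)$. This is exactly the phase space of two massless jets with $p_T>\bar M$, which near threshold are emitted at $90^\circ$. The flux, the parton densities and $d\Pi_2$ can therefore be traded for $N_{jj}(\bar M)$. Summed over assignments, the background obeys

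$$dN\le KP_BN_{jj}(\bar M)\,\frac{|\mathcal M_6|^2}{|\mathcal M_4|^2}\,\frac{dM_1^2dM_2^2}{256\pi^4}\prod_{I=1}^2\frac{d\Omega_I}{4\pi}\,\frac{\alpha_s}{2\pi}\frac{dm_I^2}{m_I^2}P(z_I)\,dz_I . \tag{8}$$

Here $|\mathcal M_4|^2=243g_s^4/8$ is the averaged $gg\to gg$ matrix element at $90^\circ$, and for five flavours

$$P(z)=\frac{3(1-z\bar z)^2}{z\bar z}+\frac52(1-2z\bar z).$$

The overall symmetry factor is $90/6!=1/8$. One factor of $1/2$ cancels against that of the dijet rate, and the other two are contained in $P(z_1)P(z_2)$. Azimuthal correlations in the splittings integrate to zero, because $w$ does not depend on those azimuths.

**Matrix element:** The Kunszt–Stirling approximation multiplies the Parke–Taylor sum [19] by the ratio of the numbers of nonzero and maximally helicity-violating configurations. For six gluons this ratio is $50/30$. With $s_{ij}=2p_i\cdot p_j$, at leading colour,

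$$|\mathcal M_6|^2=g_s^8\,\frac{3^4\cdot8}{256}\cdot\frac53\cdot4\,\sum_{i<j}s_{ij}^4\ \sum_C\prod_{(ij)\in C}\frac1{s_{ij}}. \tag{9}$$

Here $C$ runs over the 60 undirected cycles through the six momenta. The factor 4 counts the two orientations of a cycle and the two parity-conjugate helicity sets.

We evaluate Eq. (9) at $M_1=M_2=M$, neglecting corrections of order $\sigma_B^2$. At threshold, $s_{ij}=4E_iE_ju_{ij}$, with $u_{ij}=1$ inside a pair. The energies are $M$ for incoming and $M/2$ for outgoing partons. The three pairs contribute $(256+1+1)M^8$ to $\sum s_{ij}^4$, and the links between them contribute at most $(32+32+2)M^8$. Thus

$$\sum_{i<j} s_{ij}^4\le324M^8,\qquad \sum_C\prod\frac1{s_{ij}}=\frac{H}{16M^{12}},\qquad H=\sum_C\prod\frac1{u_{ij}}. \tag{10}$$

An edge between two different pairs contributes $\tau_\pm=2(1\pm x_k)/d_k$ to $H$. The sign is $+$ if both or neither of its ends are primed. We use

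$$\tau_+\tau_-=\frac4d,\qquad \tau_+^2+\tau_-^2=\frac{8(1+x^2)}{d^2},\qquad \Sigma_\pm\prod_k(a_k+\epsilon_kc_k)=4\Big(\prod_ka_k\pm\prod_kc_k\Big),$$

where $\Sigma_\pm$ sums over signs with $\epsilon_1\epsilon_2\epsilon_3=\pm1$. The cycles fall into the five classes of Table II.

**TABLE II.** Contributions to $H$. The letters $X,Y,Z$ denote the three pairs in any order, and a prime marks the other member of a pair. We write $q=x_1x_2x_3$ and $\{i,j,k\}=\{1,2,3\}$.

| Cycle | Number | Sum | Value |
|---|---|---|---|
| $XX'YY'ZZ'$ | 8 | $2\,\Sigma_-\prod\tau$ | $64(1-q)/D$ |
| $XYY'X'ZZ'$ | 12 | $\sum_k(\tau_+^2+\tau_-^2)_i(\tau_+^2+\tau_-^2)_j$ | $64\sum_k(1+x_i^2)(1+x_j^2)d_k^2/D^2$ |
| $XX'YZY'Z'$ | 24 | $2\,(\Sigma_+\prod\tau)\sum_k(\tau_+\tau_-)_k$ | $256(1+q)\sum_k1/(Dd_k)$ |
| $XYX'ZY'Z'$ | 12 | $2\sum_k(\tau_+^2+\tau_-^2)_k(\tau_+\tau_-)_i(\tau_+\tau_-)_j$ | $256\sum_k(1+x_k^2)/(Dd_k)$ |
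| $XYZX'Y'Z'$ | 4 | $\Sigma_-\prod\tau^2$ | $256\,[\prod_k(1+x_k^2)-8q]/D^2$ |

Adding the rows gives $H=64\,\mathcal N/D^2$, with the polynomial

$$\mathcal N=(1-q)D+\sum_k(1+x_i^2)(1+x_j^2)d_k^2+4\sum_k(2+q+x_k^2)d_id_j+4\Big[\prod_k(1+x_k^2)-8q\Big]. \tag{11}$$

We can check this in two limits.

- For orthogonal axes, it gives $H=2048$. Direct counting gives $8\cdot2^3+12\cdot2^4+24\cdot2^5+16\cdot2^6=2048$.
- For $u=(1-x_3)/2\to0$ and $x_1=x_2=x$, it gives $H\to(2/u)^2\cdot8(3+x^2)/d^2$. This is the four-parton cycle sum times two collinear factors, as required.

Equations (9)–(11) show that $D^2$ removes every angular pole:

$$D^2\,\frac{|\mathcal M_6|^2}{|\mathcal M_4|^2}\le\frac59\cdot324\cdot4\,\frac{g_s^4\,\mathcal N}{M^4}=720\,\frac{g_s^4\,\mathcal N}{M^4}. \tag{12}$$

**Integration:** Applying Eq. (6) to the four terms of Eq. (11),

$$\begin{aligned}\langle\mathcal N\rangle={}&\Big[\tfrac{64}{225}-\tfrac8{125}\big(\tfrac19-\tfrac1{49}\big)\Big]+3\Big[\tfrac{128}{135}-\tfrac{64}{4725}\Big]+12\Big[\tfrac{28}{27}+\tfrac8{675}+\tfrac4{225}\Big]+4\Big[\tfrac{64}{27}+\tfrac8{675}-\tfrac89\Big]\\={}&0.279+2.804+12.800+5.973=21.856 .\end{aligned}$$

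The weight also removes the soft poles, since $\int_0^1z\bar zP(z)\,dz=47/20$. Each mass integral gives $\int e^{-\xi^2/2}\,d\ln m^2=2\sqrt{2\pi}\,\sigma$.

Finally, $\bar M\ge\sqrt{M_1M_2}$ implies $N_{jj}(\bar M)\le N_{jj}(M_B)\,e^{-13\sigma_B(\xi_1+\xi_2)/2}$. The Gaussian average of the exponential is $e^{(13\sigma_B)^2/4}$. Collecting the factors, with $g_s^2=4\pi\alpha_s$,

$$J\le KP_BN_{jj}(M_B)\;e^{(13\sigma_B)^2/4}\;\frac{360\,\langle\mathcal N\rangle\,\alpha_s^2\sigma_B^2}{\pi}\;\Big(\frac{47}{20}\sqrt{\frac2\pi}\,\alpha_s\sigma_\Phi\Big)^2. \tag{13}$$

For the inputs in Table I, the last three factors are 1.230, 0.1227 and $3.516\times10^{-4}$. Hence $J\le5.31\times10^{-5}KP_BN_{jj}(M_B)$.

## V. PROSPECTS

Equations (4), (7) and (13) give the equivalent counting experiment

$$N_S=0.408\,AP_S\,\beta_{b\Phi}^2N_0,\qquad N_B\le0.0232\,KP_BN_{jj}(M_B). \tag{14}$$

Both significances decrease with $N_B$, so we use its upper value. For $\beta_{b\Phi}=1$,

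$$(N_S,N_B)=N_0\times\begin{cases}(0.100,\ 0.0407K)&\text{two-tag},\\(0.152,\ 0.0325K)&\text{four-tag}.\end{cases} \tag{15}$$

These effective signal efficiencies are comparable to those in a full detector simulation. At 1.6 TeV, CMS retains about 5% of $bZbZ$ and 10% of $bHbH$ events, counting all boson decays [5]. These correspond to roughly 10% and 30% of the $Z\to q\bar q$ and $H\to b\bar b$ rates.

With $r=N_B/N_S$, Eq. (4) reads

$$\mathcal Z_D^2\ge2N_S\big[(1+r)\ln(1+1/r)-1\big],\qquad \mathcal Z_E^2\ge2N_S\big[1-r\ln(1+1/r)\big]. \tag{16}$$

At the baseline, the two-tag analysis has $\mathcal Z_D^2\ge0.149N_0$ and $\mathcal Z_E^2\ge0.099N_0$. It reaches $\mathcal Z_D=5$ with $N_0=168$ and $\mathcal Z_E=2$ with $N_0=40$. The four-tag analysis needs $N_0=74$ and 21. For comparison, the quoted reach of Ref. [2] corresponds to $N_0\approx2040$ and 112. Table III converts the required yields to masses using Eq. (2).

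**TABLE III.** Discovery (exclusion) reach in $M_B$, in TeV, at 3 ab$^{-1}$. Each row changes one baseline input. The second decimal is shown only to make the arithmetic checkable.

| Scenario | Two-tag, $\Phi\to gg/b\bar b$ | Four-tag, $\Phi\to b\bar b$ | GNN [2], no multijets |
|---|---|---|---|
| **Baseline** | **2.31 (2.63)** | **2.49 (2.78)** | 1.8 (2.4) |
| $K=1/3$ | 2.45 (2.71) | 2.61 (2.84) | |
| $K=3$ | 2.14 (2.49) | 2.33 (2.67) | |
| $K=10$ | 1.92 (2.29) | 2.13 (2.49) | |
| $A=0.25$ | 2.06 (2.40) | 2.25 (2.56) | |
| $\beta_{b\Phi}=0.4$ | 1.65 (1.99) | 1.84 (2.17) | exclusion: 1.8 |

At the baseline exclusion points, $(N_S,N_B)=(4.0,1.6)$ and $(3.2,0.7)$, so neither limit rests on fewer than three signal events. As in Ref. [2], the significances are local and asymptotic, and they include no systematic errors.

The exclusion reach stays above 2.4 TeV for $K\lesssim5$ in the two-tag analysis and $K\lesssim17$ in the four-tag analysis. The discovery reach stays above 1.8 TeV for $K\lesssim19$ and $K\lesssim56$. The two-tag exclusion is the least robust gain, since it also disappears if the signal efficiency is halved.

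We have not derived a bound on $K$. The following estimates indicate its likely size.

**Finite velocity:** With $\gamma=(1-v^2)^{-1/2}$, we have $Q_0\cdot Q_I=2\gamma^2M^2$ and $Q_1\cdot Q_2=(2\gamma^2-1)M^2$. At fixed $u_{ij}$, every cycle in Eq. (9) falls at least as fast as $\gamma^{-8}$. This offsets the growth of the leading numerator term, $\hat s^4$. The weight still cancels every pole, so the threshold limit is regular.

**Wide-angle emission:** Inserting the softer prong $k$ into a six-parton cycle gives the angular factor $\sum u_{ij}/(u_{ik}u_{kj})$, summed over the edges of the cycle. Let $u=(1-\cos\theta)/2$, where $\theta$ is the angle between the prongs. The two edges next to the harder prong give the term $2/u$ that we kept. Each of the other four gives about 2 for partons at right angles. With the exact energies and phase space, the correction per candidate is then roughly

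$$\frac{(1-u)(1+4u)}{(1-\mu)^3}\le\frac{25}{16(1-\mu)^3},\qquad \mu=\frac{M_\Phi^2}{M_B^2}.$$

For two candidates, this suggests a factor of up to 3 at $M_\Phi=M_B/5$ and up to 7 at $M_\Phi=2M_B/5$.

**Parton flavour and helicity:** Valence-quark scattering dominates at these energies. For a quark, $\int z\bar zP\,dz=1$ rather than $47/20$. Averaging over the positions of the quarks in $qq\to qqgg$ reduces the background by about a factor of two. In the exact comparison of Ref. [20], the Kunszt–Stirling form overestimates $gg\to8g$ by a factor of 2.1.

These effects act in both directions and suggest that $K$ is of order one for $M_\Phi\lesssim500$ GeV. For heavier $\Phi$, the collinear approximation is not controlled, and we do not claim a reach.

## VI. CONCLUSIONS

We constructed an explicit event weight for $B\bar B\to(b\Phi)(\bar b\Phi)$ in the fully hadronic final state and computed its moments in closed form. With QCD multijets included and $M_\Phi\approx300$–$500$ GeV, the projected HL-LHC discovery (exclusion) reach rises from 1.8 (2.4) TeV to about 2.3 (2.6) TeV. For $\Phi\to b\bar b$, it rises to about 2.5 (2.8) TeV. The production cross section at the exclusion limit is about three and five times smaller, respectively, than in Ref. [2].

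The inequality in Eq. (4), the cycle sum in Eq. (11) and the angular averages are exact. The mass reach also depends on the approximations and detector inputs of Section III, whereas Ref. [2] simulated showering and detector response. The inputs most in need of a simulation are the reconstructed fraction $A$ and the tagging rates for TeV jets. Since $w$ is a simple function of the jet momenta, it could also be supplied to a GNN, which can exploit the radiation patterns that we have not used.
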